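\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the Worst-Case Stopping Redundancy\\ of Binary Linear Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stopping redundancy $\rho(\C)$ of a linear code $\C$ with minimum distance $d$ is the least number of rows in a parity-check matrix for $\C$ that has no stopping set of size less than $d$. For binary codes of length $n$ and redundancy $r$, the best general upper bounds known are of order $r+2^d\log(en/d)$. They are obtained by drawing the rows uniformly from the dual code. We show that a biased choice of rows saves a factor exponential in $\sqrt{d^3/n}$. In particular, for every asymptotically good family of codes, $\rho(\C)$ grows as $\theta^d$ at most, with $\theta$ strictly less than $2$. We then prove that for long random codes, no choice of rows beats the uniform one by more than a constant factor. As a result, the largest stopping redundancy of a binary code with redundancy $r$ and distance $d$ is $\Theta(2^dr/d)$, uniformly for all $r\ge d^2$. Finally, when $r/d$ is a fixed large constant, we show that the base of the worst-case exponential growth is $2-2^{-\Theta(r/d)}$.
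\end{abstract}

\begin{IEEEkeywords}
erasure channels, iterative decoding, linear codes, random codes, stopping redundancy, stopping sets.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{A}{n} iterative decoder on the binary erasure channel recovers one symbol at a time, each time using a parity check that involves exactly one erased position. It fails precisely when the erasures contain a \emph{stopping set}, that is, a nonempty set of positions on which no row of the parity-check matrix has weight one~\cite{DPTRU}. The support of a nonzero codeword is always a stopping set. All stopping sets smaller than the minimum distance, however, can be removed by adjoining dependent rows. Schwartz and Vardy~\cite{SV} defined the \emph{stopping redundancy} $\rho(\C)$ of a code $\C$ as the least number of rows in a parity-check matrix that achieves this. Their main general result is that a binary linear code with redundancy $r$ and distance $d\ge3$ satisfies
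\[
\rho(\C)\le\binom r1+\binom r2+\cdots+\binom r{d-2},
\]
and they asked whether their general bounds can be improved.

Better constructions were soon found by Hollmann and Tolhuizen~\cite{HT} and by Han and Siegel~\cite{HS}, but the main progress came from the probabilistic method~\cite{HS,HT2}. By drawing the rows uniformly from the dual code, Han and Siegel showed that for a code of length $n$,
\begin{equation}\label{HS}
\rho(\C)\le r+\left\lceil\frac{2^{d-1}}{d-1}\,\ln\sum_{i=1}^{d-1}\binom ni\right\rceil .
\end{equation}
In view of the sphere-packing bound, this is $O(2^dr/d)$. The argument was refined by Han, Siegel, and Vardy~\cite{HSV} and in~\cite{AA,YS,YSBK}. For asymptotically good codes, all the resulting bounds that depend only on $n$, $r$, and $d$ remain $2^{d-o(d)}$ or larger. Much less is known in the other direction. Apart from $\rho(\C)\ge r$, there is the counting bound of~\cite[Theorem~5]{SV}, which never exceeds $2^{d-1}/(d-1)$. These lower bounds give at best the \emph{sum} of $r$ and $2^d/d$, whereas \eqref{HS} gives their \emph{product}. We show that the product is the truth when $r\ge d^2$, and that the factor $2^d$ is exponentially too large when $r=O(d)$.

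In Section~II, we prove that every binary linear code with $d\ge 8$ satisfies
\[
\rho(\C)\le r+\Bigl\lceil 9\ln(2n)\,2^d\exp\Bigl(-\tfrac19\sqrt{d^3/n}\Bigr)\Bigr\rceil
\]
(Theorem~\ref{upper} and Corollary~\ref{closed}). This improves upon \eqref{HS} and its refinements by a factor exponential in $n$ for every asymptotically good family. We also give a bound that is stronger for codes of low rate.

Sections~III and~IV are devoted to lower bounds. In Section~III, we show how to find a stopping set for a \emph{fixed} collection of parity checks among a limited supply of random columns. In Section~IV, we deduce that a long random code has a small stopping set for \emph{every} collection of fewer than a constant times $2^d\log n$ checks (Theorem~\ref{random}).

In Section~V, we apply these results to $\rho(r,d)$, the largest stopping redundancy of a binary linear code with redundancy $r$ and distance $d$. Our main result (Theorem~\ref{main}) implies that
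\[
\rho(r,d)=\Theta\bigl(2^dr/d\bigr)\qquad\text{for all } r\ge d^2,
\]
with absolute implied constants. It also gives upper and lower bounds of similar form for all smaller $r$, although these do not match to within a constant factor. The remaining gaps are described in Section~VI.

\section{General Upper Bounds}

All codes in this paper are binary and linear. In this section, $\C$ is an $(n,k,d)$ code with $k\ge1$, $d\ge2$, and $r=n-k$. Throughout, we write $t=d-1$ and identify a binary vector with its support. As in~\cite{SV}, a \emph{$j$-set} is a set of $j$ positions, and a vector \emph{covers} a set if it has weight one on that set. Thus $\rho(\C)$ is the least number of codewords of $\C^\perp$ that span $\C^\perp$ and cover all $j$-sets for $1\le j\le t$.

Every pattern on a given $t$-set occurs in exactly a fraction $2^{-t}$ of $\C^\perp$, which is the source of the factor $2^d$ in \eqref{HS}. Lighter dual codewords cover more sets. To favor them, we weight $\C^\perp$ by the square of a polynomial of low degree. This device is classical in the study of dual distance~\cite{Tiet}, and it also underlies the sampling algorithm of~\cite{DQI}. What we need here is that the weighting helps on \emph{every} $t$-set. The next lemma makes this possible.

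\begin{lemma}\label{one}
For any $t$-set $S$, at most one nonzero codeword of $\C$ has weight at most $d/4$ outside $S$.
\end{lemma}

\begin{IEEEproof}
Suppose that $c$ and $c'$ are two such codewords. The weights of $c$, $c'$, and $c+c'$ add up to $2|c\cup c'|\le2(t+d/2)<3d$, a contradiction.
\end{IEEEproof}

\begin{theorem}\label{upper}
Let $\alpha\ge0$ satisfy $n\alpha^2+d\alpha\le\lfloor d/8\rfloor$, and put $\theta=2(1+\alpha^2)/(1+\alpha)^2$. Then
\[
\rho(\C)\le r+\bigl\lceil 9\,\theta^{\,d-1}\ln(2n)\bigr\rceil .
\]
\end{theorem}

\begin{IEEEproof}
Let $\ell=\lfloor d/8\rfloor$, and note that $\alpha\le1/8$. With $\chi_u(x)=(-1)^{u\cdot x}$ and $0^0=1$, define
\[
p(x)=\sum_{|u|\le\ell}\alpha^{|u|}\chi_u(x).
\]
Let $\nu$ be the probability distribution on $\C^\perp$ proportional to $p^2$. Since $2\ell<d$, the characters occurring in $p$ are orthonormal on $\C^\perp$. Hence
\begin{equation}\label{norm}
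\E_{\C^\perp}\,p^2=\sum_{|u|\le\ell}\alpha^{2|u|}\le(1+\alpha^2)^n,
\end{equation}
where $\E_{\C^\perp}$ denotes the uniform average over $\C^\perp$. Fix a $t$-set $S$ and a position $i\in S$, and let $D=\{x\in\C^\perp:x\cap S=\{i\}\}$. We claim that
\begin{equation}\label{claim}
\nu(D)\ge\theta^{-t}/9 .
\end{equation}

On $D$ we have $p=\sum_v a_v\chi_v$, where $v$ ranges over the sets disjoint from $S$ and $a_v=\alpha^{|v|}\beta(\ell-|v|)$. Here $\beta(j)=0$ for $j<0$, while
\[
\beta(j)=\sum_{h=0}^{j}\left[\binom{t-1}{h}-\binom{t-1}{h-1}\right]\alpha^h\qquad\text{for }0\le j\le\ell .
\]
As $\ell\le t/2$, all the terms of this sum are nonnegative. Thus $\beta$ is nondecreasing, and
\begin{equation}\label{decay}
0\le a_{v\cup\{j\}}\le\alpha\,a_v\qquad\text{for } j\notin S\cup v .
\end{equation}

The set $D$ is a coset of the subcode of $\C^\perp$ that vanishes on $S$. Therefore, for $v$ disjoint from $S$, the average $\E_D\chi_v$ is $\pm1$ if $v=c\setminus S$ for some $c\in\C$, and is zero otherwise. By Lemma~\ref{one}, at most one nonzero $w$ of the form $c\setminus S$ has weight at most $2\ell$. If there is no such $w$, then $\E_Dp^2=\sum_va_v^2$. Otherwise
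\[
\E_D\,p^2=\sum_va_v^2\pm\sum_va_va_{v+w}.
\]
In this case pick $j\in w$, and let $P^2$ and $Q^2$ be the sums of $a_v^2$ over $v\not\ni j$ and over $v\ni j$, respectively. Then $Q\le\alpha P$ by \eqref{decay}. The Cauchy--Schwarz inequality gives
\[
\sum_va_va_{v+w}\le2PQ\le\frac{2\alpha}{1+\alpha^2}\,(P^2+Q^2).
\]
So in either case,
\begin{equation}\label{cross}
\E_D\,p^2\ge\frac{(1-\alpha)^2}{1+\alpha^2}\sum_va_v^2 .
\end{equation}

To estimate the last sum, let $X$ and $Y$ be independent binomial variables with parameters $\bigl(n-t,\frac{\alpha^2}{1+\alpha^2}\bigr)$ and $\bigl(t-1,\frac{\alpha}{1+\alpha}\bigr)$. For all $j\le\ell$,
\[
\beta(j)\ge(1-\alpha)\sum_{h\le j}\binom{t-1}h\alpha^h=(1-\alpha)(1+\alpha)^{t-1}\Pr\{Y\le j\}.
\]
Consequently, by Jensen's inequality,
\begin{align}
\sum_va_v^2&=(1+\alpha^2)^{n-t}\,\E\bigl[\beta(\ell-X)^2\bigr]\nonumber\\
&\ge(1+\alpha^2)^{n-t}(1-\alpha)^2(1+\alpha)^{2t-2}\,\Pr\{X+Y\le\ell\}^2 .\label{mass}
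\end{align}
A sum of independent $0/1$ variables with mean $\mu$ has a median equal to $\lfloor\mu\rfloor$ or $\lceil\mu\rceil$; see~\cite{JS}. Since $\E[X+Y]\le n\alpha^2+d\alpha\le\ell$, the probability in \eqref{mass} is at least $1/2$. Now $|D|=2^{-t}|\C^\perp|$, so \eqref{norm}, \eqref{cross}, and \eqref{mass} yield
\[
\nu(D)=2^{-t}\,\frac{\E_D\,p^2}{\E_{\C^\perp}\,p^2}\ge\frac{(1-\alpha)^4}{4(1+\alpha)^2(1+\alpha^2)}\,\theta^{-t}.
\]
The last fraction exceeds $1/9$ for $\alpha\le1/8$, which proves \eqref{claim}.

Extending a $j$-set to a $t$-set and applying \eqref{claim} to each of its $j$ positions, we see that a sample from $\nu$ covers it with probability at least $j\theta^{-t}/9$. Draw $\lceil9\theta^t\ln(2n)\rceil$ independent samples. The expected number of nonempty sets of size at most $t$ that remain uncovered is at most
\[
\sum_{j\ge1}\binom nj(2n)^{-j}\le e^{1/2}-1<1 .
\]
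Thus some choice of samples covers all these sets. It remains to adjoin a basis of $\C^\perp$.
\end{IEEEproof}

Taking $\alpha=0$ essentially recovers \eqref{HS}, while any positive $\alpha$ gives $\theta<2$. Here is a convenient closed form.

\begin{corollary}\label{closed}
If $d\ge8$, then
\[
\rho(\C)\le r+\Bigl\lceil 9\ln(2n)\,2^d\exp\Bigl(-\tfrac19\sqrt{d^3/n}\Bigr)\Bigr\rceil .
\]
\end{corollary}

\begin{IEEEproof}
Take $\alpha=\frac1{16}\sqrt{d/n}$. Then $n\alpha^2+d\alpha\le17d/256\le d/15\le\lfloor d/8\rfloor$. Moreover, $\theta\ge1$ and $\ln(2/\theta)\ge2\alpha-2\alpha^2\ge\frac19\sqrt{d/n}$.
\end{IEEEproof}

For codes of low rate, it is better to use information sets, in the spirit of Prange~\cite{Prange}.

\begin{theorem}\label{lowrate}
We have $\rho(\C)\le rdn\,2^k$.
\end{theorem}

\begin{IEEEproof}
We build a random information set $I$ in $k$ steps. At each step, consider the subcode of $\C$ that vanishes on the positions chosen so far, and choose a position uniformly from its support. If this subcode has dimension $j$ and support size $w$, then adding up the weights of its codewords gives $2^{j-1}w\ge(2^j-1)d$. So the new position avoids a given $t$-set $S$ with probability at least $1/d$ if $j=1$, and at least $(2^{j-1}-1)/(2^j-1)$ if $j\ge2$. The product telescopes, and $I$ is disjoint from $S$ with probability greater than $1/(d2^k)$.

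Since $2^ne^{-n}<1$, there are $dn2^k$ information sets such that every $t$-set is disjoint from one of them. For each of these, take the $r$ rows of the corresponding systematic parity-check matrix. If $I\cap S=\varnothing$, the rows associated with $I$ cover all the nonempty subsets of $S$.
\end{IEEEproof}

\smallskip
\noindent\textbf{Example.}
Suppose that $d/n\to\delta>0$. Then \eqref{HS} is $2^{d+o(d)}$. If $\delta=0.11$, we may take $\alpha=0.074$ in Theorem~\ref{upper}, so that $\rho(\C)=O(1.75^d)$. If $\delta=1/2$, the Plotkin bound gives $k=o(n)$, and Theorem~\ref{lowrate} shows that $\rho(\C)=2^{o(d)}$.\hfill$\Box$

\section{Stopping Sets Among Random Columns}

We now turn to lower bounds. Let $V=\F^r$. Given a matrix with $r$ rows, each $a\in V$ defines a parity check whose entry in a column $x$ is $a\cdot x$. Suppose that we have a collection of checks and have already selected some columns for a stopping set. Let $A_0$ and $A_1$ be the sets of checks of weight zero and of weight one on the selected columns. We wish to complete the stopping set with $b$ further columns, which we write as the \emph{rows} of a $b\times r$ matrix $M$. In this section, $b\ge50$ and $h=\lfloor b/50\rfloor$.

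\begin{definition}
A pair $(A_0,A_1)$ of sets of nonzero vectors in $V$ is \emph{separated} if there is a $y\in V$ with $y\cdot a=0$ on $A_0$ and $y\cdot a=1$ on $A_1$. Its \emph{load} is
\[
L=2^{1-b}\bigl(32b\,|A_0|+|A_1|\bigr).
\]
A $b\times r$ matrix $M$ \emph{defeats} the pair if $Ma$ is not a unit vector for any $a\in A_0$, and $Ma\ne0$ for all $a\in A_1$.
\end{definition}

It is not hard to show that a random $M$ defeats a separated pair with probability at least $2^{-L}$. This does not suffice, since all the successful matrices might contain some rare vector that is not a column of our code. To get around this, we forbid a set of patterns that contains many bases, and only afterwards decide which basis plays the role of the unit vectors. The freedom to change basis was used for a related problem in~\cite{HT,AA}.

\begin{lemma}\label{bases}
There is a set $F$ of at most $32b$ vectors of odd weight in $\F^b$ with the following property. For every subspace $W\subseteq\F^b$ with $\dim W<h$, the set $F$ contains a basis $f_1,\dots,f_b$ of $\F^b$ such that each nonzero $u\in W$ satisfies $u\cdot f_j=1$ for at least $h$ indices $j$.
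\end{lemma}

\begin{IEEEproof}
Draw a list of $32b$ independent uniform vectors of odd weight. If $u$ is neither zero nor the all-one vector, then by Hoeffding's inequality the average of $(-1)^{u\cdot f}$ over the list exceeds $1/4$ with probability at most $e^{-b}$. For the all-one vector, this average is $-1$. Hence we can fix a list for which the average is at most $1/4$ for all $u\ne0$. Let $F$ be the set of its members. Clearly $F$ spans $\F^b$.

Let $f$ be a random entry of the list. Then $\Pr\{u\cdot f=1\}\ge3/8$ for all $u\ne0$. If $T$ is a subspace of codimension $4$, then
\[
\Pr\{f\in T\}=\frac1{16}\sum_{u\in T^\perp}\E(-1)^{u\cdot f}\le\frac{19}{64}.
\]
Thus $\Pr\{u\cdot f=1,\ f\notin T\}\ge1/16$ whenever $u\ne0$ and $\dim T\le b-4$.

Now draw $b-3$ independent entries, and keep each one that lies outside the span of those kept before it. Let $N_u$ be the number of kept vectors $f$ with $u\cdot f=1$. Conditioning on the previous draws at each step, we get $\E\,2^{-N_u}\le(31/32)^{b-3}$ for $u\ne0$. So the probability that $N_u<h$ for some nonzero $u\in W$ is at most $4^h(31/32)^{b-3}$, which is less than $1$ for $b\ge50$. Take an outcome for which this does not happen, and extend the kept vectors to a basis within $F$.
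\end{IEEEproof}

We fix such a set $F$. The next lemma rests on the fact that columns summing to zero meet every check an even number of times (cf.~\cite{HT}).

\begin{lemma}\label{jensen}
Let $(A_0,A_1)$ be a separated pair of load $L$. Let $\cB$ be the set of $b\times r$ matrices $M$ such that $Ma\notin F$ for all $a\in A_0$ and $Ma\ne0$ for all $a\in A_1$. Then a uniformly random matrix lies in $\cB$ with probability at least $2^{-L}$.
\end{lemma}

\begin{IEEEproof}
Let $x_1,\dots,x_b$ be the rows of $M$, and let $y$ separate the pair. Let $M_0$ be obtained from $M$ by replacing $x_b$ with $y+x_1+\dots+x_{b-1}$. The vector $g=y+x_1+\dots+x_b$ is uniform and independent of $M_0$, and
\[
Ma=M_0a+(g\cdot a)\,z,
\]
where $z$ is the last unit vector. For $a\ne0$, the vector $M_0a$ is uniform among the $2^{b-1}$ vectors whose weight has parity $y\cdot a$. In particular, $M_0\in\cB$ always.

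Let $U$ consist of those $a\in A_0$ with $M_0a+z\in F$ and those $a\in A_1$ with $M_0a=z$. Then $\E|U|\le L$. If $g$ is orthogonal to $U$, then $M\in\cB$. Given $M_0$, this happens with probability at least $2^{-|U|}$. Jensen's inequality completes the proof.
\end{IEEEproof}

We next extract from $\cB$ a distribution in which no subset of the rows is too concentrated, and apply the second moment method. Such distributions are analogous to the spread measures of~\cite{FKNP}. Our use of a maximal family of concentrated subspaces adapts a familiar step from communication complexity~\cite{GLMWZ}.

\begin{proposition}\label{lists}
Let $\lambda\ge100b$ be an integer, let $m=2^\lambda$, and let $(A_0,A_1)$ be a separated pair of load $L\le b\lambda/250$. Consider $b$ lists, each of $m$ vectors, with all the vectors independent and uniform in $V$. With probability at least $1/2$, one can choose a vector from each list so that the matrix with these rows defeats $(A_0,A_1)$.
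\end{proposition}

\begin{IEEEproof}
Let $M$ be a uniform $b\times r$ matrix, and let $\phi=\mathbf 1_{\cB}/\Pr(\cB)$. By Lemma~\ref{jensen}, $\phi\le2^L$. For a subspace $Y\subseteq\F^b$, write $M_Y=(u^TM)_{u\in Y}$ and $\phi_Y=\E[\phi\mid M_Y]$. We say that a nonzero subspace $Y$ is \emph{heavy} for $M$ if $\phi_Y(M)>m^{(\dim Y)/2}$. By Markov's inequality, this event has probability at most $m^{-(\dim Y)/2}$.

Call a family of subspaces \emph{independent} if their sum is direct. For such a family the variables $M_Y$ are independent, and hence so are the events that its members are heavy. There are at most $2^{bD}2^D$ independent families of nonzero subspaces with total dimension $D$, as one sees by listing bases for their members one after another. So the probability that $M$ has an independent family of heavy subspaces of total dimension at least $h$ is at most
\[
\sum_{D\ge h}\bigl(2^{b+1}m^{-1/2}\bigr)^D\le2\cdot2^{-0.48\lambda h}\le2^{-L-1}.
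\]
Here we used $b+1\le0.02\lambda$, $h\ge b/100$, and $L\le0.004\,b\lambda$. Thus at least half of the matrices in $\cB$ have no such family.

Consider one of these matrices $M$, and let $W$ be the sum of an inclusion-maximal independent family of its heavy subspaces. Then $\dim W<h$, and every heavy subspace contains a nonzero vector of $W$. Let $f_1,\dots,f_b$ be the basis provided by Lemma~\ref{bases}. For a nonempty set $J\subseteq\{1,\dots,b\}$, put
\[
Y_J=\{u\in\F^b:u\cdot f_j=0\text{ for all }j\notin J\}.
\]
If $|J|<h$, then $Y_J\cap W=\{0\}$, so $Y_J$ is not heavy. If $|J|\ge h$, then $\phi_{Y_J}\le2^L\le m^{h/2}$. In both cases,
\begin{equation}\label{spread}
\phi_{Y_J}(M)\le m^{|J|/2}.
\end{equation}
The set $F$ has at most $2^{32b}$ subsets. Hence there are a single basis $f_1,\dots,f_b$ in $F$ and a set $\cB'\subseteq\cB$ with $\Pr(\cB')\ge2^{-32b-1}\Pr(\cB)$ such that \eqref{spread} holds for all $M\in\cB'$ and all nonempty $J$.

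Let $G$ be the invertible matrix that takes $f_j$ to the $j$-th unit vector for each $j$. Every matrix in $G\cB'$ defeats $(A_0,A_1)$. Moreover, the rows of $GM$ indexed by $J$ determine, and are determined by, $M_{Y_J}$. Let $\psi=\mathbf 1_{G\cB'}/\Pr(\cB')$, and let $\psi_J$ be its conditional expectation given the rows indexed by $J$. Then $\psi_J(GM)\le2^{32b+1}\phi_{Y_J}(M)$, and $\psi_J(GM)=0$ unless $M_{Y_J}=M'_{Y_J}$ for some $M'\in\cB'$. It follows from \eqref{spread} that, everywhere,
\[
\psi_J\le2^{32b+1}m^{|J|/2}\le(m/2b)^{|J|}\qquad\text{for }J\ne\varnothing .
\]

Finally, let $Z$ be the average of $\psi$ over the $m^b$ ways of choosing one entry from each list. Then $\E Z=1$. If two choices use the same entry in exactly the lists indexed by $J$, the expected product of their values of $\psi$ is $\E\psi_J^2\le(m/2b)^{|J|}$. The fraction of such pairs of choices is at most $m^{-|J|}$. Therefore
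\[
\E Z^2\le\sum_J(2b)^{-|J|}=\Bigl(1+\frac1{2b}\Bigr)^b<2,
\]
and $\Pr\{Z>0\}\ge(\E Z)^2/\E Z^2>1/2$.
\end{IEEEproof}

\section{Random Codes}

The parity checks for a code are chosen after the code is known. To apply Proposition~\ref{lists}, we therefore repeat it on enough disjoint groups of columns to handle all pairs at once.

\begin{theorem}\label{random}
Let $t\ge50$ and $\lambda\ge5000$ be integers, and suppose that $t\le r\le2^\lambda$ and $n\ge2^{4\lambda+1}$. Put $b=\min\{t,\lfloor\lambda/100\rfloor\}$ and
\[
N=2^{t-16}\,b\lambda/t .
\]
With probability at least $1-2^{-r}$, a uniformly random $r\times n$ matrix $H$ has the following property: any $N$ or fewer vectors in the row space of $H$ leave some $t$-set uncovered.
\end{theorem}

\begin{IEEEproof}
Let $m=2^\lambda$. Call the first $m^4$ columns of $H$ the \emph{initial} columns. From the remaining ones, form $m^2$ disjoint groups, each consisting of $b$ lists of $m$ columns. We claim that, with probability at least $1-2^{-r}$, both of the following hold:
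\begin{enumerate}
\item[(i)] Every nonzero $a\in V$ is orthogonal to at most a fraction $\frac12(1+1/t)$ of the initial columns.
\item[(ii)] Every separated pair of load at most $b\lambda/250$ is defeated by some $b$ non-initial columns, in distinct positions.
\end{enumerate}
Indeed, by Hoeffding's inequality and $t\le r\le m$, condition (i) fails with probability at most $2^r\exp(-m^4/2t^2)\le2^{-r-1}$. For a pair as in (ii), both sets have size at most $2^bb\lambda\le m/4$, so there are at most $2^{rm/2}\le2^{m^2/2}$ such pairs. By Proposition~\ref{lists}, a given pair survives all the groups with probability at most $2^{-m^2}$. Hence (ii) fails with probability at most $2^{-m^2/2}\le2^{-r-1}$.

Assume (i) and (ii). Let $A$ be any set of at most $N$ nonzero vectors of $V$, representing the checks $a^TH$ for $a\in A$. Choose $q=t-b$ distinct initial positions at random, and let $A_0$ and $A_1$ be the sets of checks of weight zero and one on these positions. The pair $(A_0,A_1)$ is separated by the sum of the chosen columns. By (i), a given check vanishes on $j\le t$ distinct random initial positions with probability at most $e2^{-j}$. Thus
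\[
\E|A_0|\le eN2^{-q},\qquad\E|A_1|\le eNq\,2^{1-q},
\]
and the expected load is at most
\[
2^{1-t}eN(32b+2q)\le64e\,tN2^{-t}<b\lambda/250 .
\]
Fix a choice for which the load is at most $b\lambda/250$, and adjoin the $b$ positions given by (ii). On the resulting $t$-set, the checks in $A_0$ have weight different from one, and all the other checks in $A$ have weight at least two.
\end{IEEEproof}

When $\log_2n$ is at least a large constant times $t$, and $t\le r\le n^{1/5}$, we may take $\lambda=\lfloor(\log_2n-1)/4\rfloor$ and $b=t$. Then $N$ is of order $2^t\log n$. For almost all such codes, no choice of checks removes the stopping sets of size $t$ more efficiently, up to a constant factor, than the uniform choice behind \eqref{HS}.

\section{The Worst Case}

Recall that $\rho(r,d)$ is the largest stopping redundancy of a code with redundancy $r$ and minimum distance $d$. A direct sum lets us adjust the parameters of a random code to these exact values.

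\begin{lemma}\label{pad}
Let $t=d-1$, and let $\C$ be a code with redundancy at most $r-t$ and minimum distance at least $d$. If at least $N$ codewords of $\C^\perp$ are needed to cover all the $t$-sets, then $\rho(r,d)\ge N$.
\end{lemma}

\begin{IEEEproof}
Take the direct sum of $\C$, the repetition code of length $d$, and enough identically zero coordinates to bring the redundancy to $r$. This code has distance $d$, and the restrictions of its dual codewords to the positions of $\C$ belong to $\C^\perp$.
\end{IEEEproof}

\begin{theorem}\label{main}
There are absolute constants $c,K>0$ such that for all $r\ge d\ge2$,
\begin{equation}\label{both}
\frac cd\,2^d\exp\bigl(-Kd\,2^{-r/(3d)}\bigr)\le\rho(r,d)\le\frac{Kr}d\,2^d\exp\bigl(-cd\,2^{-r/d}\bigr).
\end{equation}
If $r\ge Kd\log_2d$, then also
\begin{equation}\label{long}
\rho(r,d)\ge\frac{cr}d\,2^d\min\Bigl\{1,\frac r{d^2}\Bigr\}.
\end{equation}
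In particular, $\rho(r,d)=\Theta(2^dr/d)$ uniformly for all $r\ge d^2$.
\end{theorem}

\begin{IEEEproof}
We begin with the upper bound. For $d\le3$ we have $\rho(r,d)=r$ by~\cite[Theorem~3]{SV}. For $4\le d<8$, use Theorem~\ref{upper} with $\alpha=0$ and $n\le2^r$. Now let $d\ge8$. The sphere-packing bound gives $2^r\ge\binom nj\ge(n/j)^j$ with $j=\lfloor(d-1)/2\rfloor$, so that $n\le d\,2^{2r/(d-2)}$. Put $\xi=d\,2^{-r/(d-2)}$. Then $\sqrt{d^3/n}\ge\xi$, and
\[
\ln(2n)\le\ln(2\xi)+3r/d=O\bigl((r/d)\,e^{\xi/18}\bigr).
\]
Corollary~\ref{closed} yields $\rho(r,d)=O\bigl((r/d)\,2^de^{-\xi/18}\bigr)$, where the additive term $r+1$ is absorbed because $\xi\le d$. If $r\le d^2$, then $\xi\ge\frac17d\,2^{-r/d}$. If $r>d^2$, then $d\,2^{-r/d}<1$. In both cases the upper bound follows.

For the lower bound in \eqref{both}, we apply the counting argument of~\cite[Theorem~5]{SV} to a random code. Let $t=d-1$ and $\gamma=r/t$. If $\gamma\le27$, the bound is trivial for $K\ge2^9$ and $c\le1$. Otherwise, let $n=\lfloor t2^\gamma/8\rfloor$ and
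\[
\varepsilon=\sqrt{r/n}\le4\sqrt\gamma\,2^{-\gamma/2}\le2^{-\gamma/3}.
\]
Choose an $(r-t)\times n$ parity-check matrix at random. The code has a nonzero word of weight at most $t$ with probability at most $(en/t)^t2^{t-r}\le e/4$. Some nontrivial combination of the rows has more than $(1/2+\varepsilon)n$ zeros with probability at most $2^re^{-2r}<1/4$. So there is a code for which neither event occurs. Each of its dual codewords covers at most a fraction
\[
t\,(1/2+\varepsilon)^{t-1}\le t\,2^{1-t}e^{2\varepsilon t}
\]
of the $t$-sets, and Lemma~\ref{pad} gives the bound.

We next prove \eqref{long}. For $t<50$, it follows from $\rho(r,d)\ge r$. For $t\ge50$, put
\[
\lambda=\Bigl\lfloor\frac{r-t}{5t}\Bigr\rfloor,\qquad r'=5t\lambda,\qquad n=2^{4\lambda+1}.
\]
If $K$ is large enough, then $\lambda\ge\max\{5000,\,2\log_2t,\,r/(6d)\}$, and hence $t\le r'\le2^\lambda$. A random $r'\times n$ matrix defines a code of distance at most $t$ with probability at most $n^t2^{-r'}<1/2$. Thus some code of distance at least $d$ satisfies the conclusion of Theorem~\ref{random}, and by Lemma~\ref{pad},
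\[
\rho(r,d)\ge2^{t-16}\,\frac\lambda t\,\min\{t,\lfloor\lambda/100\rfloor\}.
\]
This implies \eqref{long}.

Finally, suppose that $r\ge d^2$. Either \eqref{long} applies, or $d<K\log_2d$. In the latter case $d$ is bounded by an absolute constant, and $\rho(r,d)\ge r$ suffices.
\end{IEEEproof}

If $r/d$ tends to a constant $\gamma$ as $d\to\infty$, then \eqref{both} shows that $2-\rho(r,d)^{1/d}$ is eventually bounded below by a constant times $2^{-\gamma}$ and above by a constant times $2^{-\gamma/3}$. So the base of the worst-case growth is always less than $2$, and it approaches $2$ exponentially fast in $\gamma$.

\section{Discussion and Open Problems}

Theorem~\ref{main} determines $\rho(r,d)$ up to an absolute constant whenever $r\ge d^2$. We conjecture that $\rho(r,d)=\Theta(2^dr/d)$ already for $r\ge Kd\log_2d$, but we have not proved this. Between these two thresholds, our bounds differ by a factor of order $d^2/r$. The loss comes from condition (ii) in the proof of Theorem~\ref{random}: the union bound over all pairs requires $n$ to be exponential in $b$. Can it be replaced by a pseudorandomness property of the columns?

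For asymptotically good codes, the exact worst-case exponent remains open. Our upper bound on $\rho(r,d)$ limits the length by the sphere-packing bound, while our lower bounds use codes of Gilbert--Varshamov type. Closing the gap may therefore require progress on the classical trade-off between rate and distance. The degree $\lfloor d/8\rfloor$ in Theorem~\ref{upper} is dictated by Lemma~\ref{one}. Can it be raised to nearly $d/2$, the largest degree for which \eqref{norm} is guaranteed to hold?

We have made no attempt to optimize the constants, and our bounds do not improve the known numerical estimates for short codes such as the Golay code. It would be interesting to know whether \eqref{HS} is asymptotically exact for long random codes as $d$ grows, and whether BCH codes are as hard as random ones.

\end{document}
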